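\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aff}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\G}{\mathsf G}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\MM}{\mathbf M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\dd}{\mathrm d}
\newcommand{\topo}{\mathrm{top}}
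\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\red}{\lfloor}{\rfloor}

\title{Topological representation zeta functions and compactifications
of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  Rossmann showed that a unipotent algebraic group over a number field has a
  well-defined topological representation zeta function, and that this
  function tends to $1$ at infinity and so has degree zero.
  We give a short proof of these facts and of his bound on the poles.
  The local zeta functions are written as integrals over a whole affine space,
  which we then compactify. The limit at infinity turns out to be the Euler
  characteristic of that affine space.
  As an application, we answer two of Rossmann's questions in the negative.
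\end{abstract}

\section{Introduction}
\label{s:intro}

\paragraph{Counting representations up to twists.}
Let $G$ be a finitely generated nilpotent pro-$p$ group.
Two continuous irreducible complex characters of $G$ lie in the same
\textbf{twist-isoclass} if one is the product of the other and a continuous
linear character.
Writing $\tilde r_m(G)$ for the number of twist-isoclasses of degree $m$, one
sets $\zeta_G(s) = \sum_{m\ge 1}\tilde r_m(G)m^{-s}$;
see \cite{HMR,Vol10,SV14}.

Throughout, $k\subset\CC$ is a number field with ring of integers $\fo$, and
$\GG$ is a unipotent algebraic group over $k$.
We let $\G$ be any $\fo$-form of $\GG$, that is, an affine group scheme of
finite type over $\fo$ with generic fibre $\GG$.
The letter $K$ denotes a finite extension of a non-Archimedean completion $k_v$,
with valuation ring $\fO$, maximal ideal $\fP$, and residue field $\FF_q$ of
characteristic $p$.
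By \textbf{almost all $K$} we mean all finite extensions of $k_v$ for all but
finitely many $v$.

\paragraph{Rossmann's theorem.}
Following Denef and Loeser~\cite{DL92}, Rossmann~\cite{Ros16} passed from the
functions $\zeta_{\G(\fO)}(s)$ to a limit ``$q\to 1$''.
This involves an algebra $\MM$ of rational functions $W(X,Y)$ for which
$W(q,q^{-s})$ has a limit $\red W\in\QQ(s)$ as $q\to 1$; its definition is
recalled in \S\ref{ss:limit}.
The main general results of \cite{Ros16}
(Lem.~3.4, Def.~3.5, Prop.~4.5, Cor.~4.7, and Prop.~4.8) are as follows.

\begin{thm}[Rossmann]
  \label{thm:main}
  Let $\GG$ be a unipotent $k$-group and let $n = \dim([\GG,\GG])$.
  \begin{enumerate}
  \item[(i)]
    There are finitely many separated $\fo$-schemes $U_j$ of finite type and
    $W_j\in\MM$ such that, for almost all $K$,
    \begin{equation}
      \label{eq:admissible}
      \zeta_{\G(\fO)}(s) = \sum_j \#U_j(\FF_q)\, W_j(q,q^{-s}).
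    \end{equation}
    The \textbf{topological representation zeta function}
    $\zeta_{\GG,\topo}(s) := \sum_j \chi(U_j(\CC))\red{W_j}$
    depends neither on $\G$ nor on the choice of such a formula.
  \item[(ii)]
    $\lim_{s\to\infty}\zeta_{\GG,\topo}(s) = 1$.
    In particular, $\zeta_{\GG,\topo}(s)$ has degree zero.
  \item[(iii)]
    Every pole of $\zeta_{\GG,\topo}(s)$ is rational and at most $n$.
  \end{enumerate}
\end{thm}

\paragraph{Previous work.}
Part~(ii) does not follow formally from the trivial fact that
$\zeta_{\G(\fO)}(s)\to 1$ as $s\to+\infty$, see \cite[Rem.~4.6]{Ros16}.
The proof in \cite{Ros16} starts from the Poincar\'e series of Stasinski and
Voll~\cite{SV14}.
It expresses this series through a multivariate integral of
Voll~\cite{Vol10} over $\fP\times\mathrm{GL}_n(\fO)$, whose integrand is a
product of quotients of norms of minors of consecutive sizes.
A principalisation of ideals turns that integral into sums over polyhedral
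cones.
These are triangulated, and the specialisation to one variable is then followed
along their extreme rays.
The formulae of Dung and Voll~\cite{DV17} also involve such cones.

\paragraph{The present proof.}
We use minors of all sizes at once, and we integrate over all of $K^n$
(Proposition~\ref{prop:integral}).
The integrand is then a product of powers of two local height functions.
On a suitable normal crossings compactification of $\Aff^n$, with boundary
components $D_i$ ($i\in T$), it is a single monomial near each point.
This leads to
\begin{equation}
  \label{eq:top}
  \zeta_{\GG,\topo}(s) = \sum_{I\subset T}\chi(D_I^\circ(\CC))
  \prod_{i\in I}\frac 1{a_is-c_i},
\end{equation}
where the $D_I^\circ$ are the strata, $D_\varnothing^\circ = \Aff^n$, and
$a_i,c_i$ are integers with $a_i\ge 1$ and $c_i\le na_i$.
Parts (ii) and (iii) can be read off at once, and no cones appear.
For the Heisenberg group, the integral is
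$\int_K\max(1,\abs z)^{-s}\,\dd\mu(z)$, the compactification is $\PP^1$, and
\eqref{eq:top} reads $1 + \frac 1{s-1}$.

We rely on three classical results: the orbit method, Hironaka's resolution of
singularities, and Grothendieck's trace formula.
All three also underlie the proof in \cite{Ros16}.
The count of twist-isoclasses in terms of orbits is taken from
\cite{Vol10,SV14}, and we include its proof.
Integration over residue discs is due to Denef~\cite{Den87};
Chambert-Loir and Tschinkel~\cite{CLT02,CLT10} applied it to heights on
compactifications, including those of $\Aff^n$.
Our contribution is to bring representation zeta functions into their setting.

The proof of Theorem~\ref{thm:main} occupies
\S\S\ref{s:local}--\ref{s:properties}.
In \S\S\ref{s:examples}--\ref{s:questions}, which are not needed for it, we use
\eqref{eq:top} to settle \cite[Questions~7.1--7.2]{Ros16}.
We do not revisit the algorithm and the machine computations of
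\cite[\S\S 5--6]{Ros16}.

\section{Local representation zeta functions}
\label{s:local}

\subsection{An integral over affine space}

Let $\fg$ be the Lie algebra of $\GG$.
Choose a basis $e_1,\dotsc,e_d$ of $\fg$ such that $e_1,\dotsc,e_n$ span
$[\fg,\fg]$, and write $[e_i,e_j] = \sum_{l=1}^n\lambda_{ij}^le_l$.
For $z = (z_1,\dotsc,z_n)$, let
\[
R(z) = \Bigl[\sum_{l=1}^n\lambda_{ij}^lz_l\Bigr]_{1\le i,j\le d},
\qquad
S(z) = \text{the first $n$ rows of $R(z)$}.
\]
The matrix $R$ is alternating, and its entries span the space of linear forms
in $z$.

Normalise $\abs{\,\cdot\,}$ on $K$ so that uniformisers have absolute value
$q^{-1}$, and the Haar measure $\mu$ on $K^n$ so that $\mu(\fO^n)=1$.
\textbf{Minors} are always of arbitrary size, and they include the empty
minor~$1$.
For an $r\times d$ matrix $M$ over $K$, let $H(M)$ be the largest absolute value
of a minor of $M$. Then
\begin{equation}
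  \label{eq:index}
  H(M) = \bigl\lvert \fO^d : \{x\in\fO^d : Mx\in\fO^r\}\bigr\rvert.
\end{equation}
Indeed, both sides are invariant under row and column operations over $\fO$, and
both equal $\prod_j\max(1,\abs{\delta_j})$ if $M$ is diagonal with entries
$\delta_j$.

The orbit method takes the following form, obtained by applying the cited
result to the finite quotients $L/p^mL$.
We write $\hat L$ for the Pontryagin dual of $L$.

\begin{thm}[{\cite[Thm~2.6]{BS08}}]
  \label{thm:orbit}
  Let $p$ be odd and let $L$ be a Lie $\ZZ_p$-algebra, finitely generated as a
  module and nilpotent of class less than $p$.
  Let $G$ be the set $L$ with the Baker--Campbell--Hausdorff product, with
  $x\in G$ acting on $L$ as $\exp(\ad x)$.
  Then $\Omega\mapsto\abs\Omega^{-1/2}\sum_{\psi\in\Omega}\psi$ is a bijection
  from the $G$-orbits in $\hat L$ to the continuous irreducible characters
  of~$G$.
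\end{thm}

\begin{prop}
  \label{prop:integral}
  For almost all $K$ and all real $s$, we have, as an identity in $(0,\infty]$,
  \[
  \zeta_{\G(\fO)}(s) = \int_{K^n} H(R(z))^{-s/2}\,H(S(z))^{-1}\,\dd\mu(z).
  \]
\end{prop}
\begin{proof}
  The exponential map identifies $\GG$ with $\fg$ under the
  Baker--Campbell--Hausdorff product, and this identification extends over some
  $\fo[1/N]$.
  Hence, for almost all $K$, the Lie algebra $L = \bigoplus_{i\le d}\fO e_i$
  satisfies the hypotheses of Theorem~\ref{thm:orbit}, its group $G$ is
  $\G(\fO)$, and $L' := [L,L] = \bigoplus_{l\le n}\fO e_l$.

  Let $J$ be $L$ or $L'$, and let $\psi\in\hat J$.
  For $x\in L$, the map $\exp(\ad x)-1$ is the composite of $\ad x$ with the
  unipotent automorphism $\sum_{j\ge 0}(\ad x)^j/(j+1)!$ of the module $J$.
  It therefore maps $J$ onto $[x,J]$.
  Thus $x$ fixes $\psi$ if and only if $\psi([J,x]) = 1$, and
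  \begin{equation}
    \label{eq:orbitsize}
    \abs{G\psi} = \bigl\lvert L:\{x\in L:\psi([J,x])=1\}\bigr\rvert.
  \end{equation}
  (Multiplicative and additive indices agree, as both can be counted in some
  $L/p^mL$.)

  In particular, the linear characters of $G$, which are the fixed points in
  $\hat L$, form the kernel of the restriction map
  $\hat L\twoheadrightarrow\widehat{L'}$.
  Twisting by such a character $\lambda$ replaces $\Omega$ by $\lambda\Omega$.
  So twist-isoclasses correspond to $G$-orbits in $\widehat{L'}$, and
  \[
  \zeta_G(s) = \sum_{\varphi\in\widehat{L'}}
  \abs{G\tilde\varphi}^{-s/2}\,\abs{G\varphi}^{-1},
  \]
  where $\tilde\varphi\in\hat L$ is any extension of $\varphi$.

  Fix a continuous additive character $\theta$ of $K$ which is trivial on $\fO$
  but not on $\fP^{-1}$.
  The elements of $\widehat{L'}$ are the characters
  $\varphi_z\colon\sum y_le_l\mapsto\theta(\sum y_lz_l)$, indexed by
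  $z\in K^n/\fO^n$.
  For $x\in L=\fO^d$, the character $\varphi_z$ is trivial on $[\fO e_i,x]$ if
  and only if the $i$th entry of $R(z)x$ lies in $\fO$.
  By \eqref{eq:index} and \eqref{eq:orbitsize}, we get
  $\abs{G\tilde\varphi_z} = H(R(z))$ and $\abs{G\varphi_z} = H(S(z))$.
  As each coset of $\fO^n$ has measure $1$, the sum is the stated integral.
\end{proof}

\subsection{Evaluation on a compactification}

The minors of $R$, listed with the empty one first, are the homogeneous
coordinates of a morphism $f$ from $\Aff^n_k$ to a projective space.
In the same way, $S$ defines a morphism~$g$.

\begin{defn}
  An \textbf{adapted compactification} is a smooth projective $k$-variety $V$
  which contains $\Aff^n_k$ as a dense open subset, such that $f$ and $g$ extend
  to $V$ and $V\setminus\Aff^n_k$ is a divisor with simple normal crossings.
\end{defn}

Hironaka's theorem~\cite{Hir64} provides, for a projective $k$-variety $V_0$
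with a smooth dense open subset $U$, a smooth projective $V$ and a birational
morphism $V\to V_0$ which is an isomorphism over $U$, with $V\setminus U$ a
simple normal crossings divisor.
Taking for $V_0$ the closure of the graph of $(f,g)$, with
$\Aff^n\subset\PP^n$, we see that adapted compactifications exist.

Fix one, let $D_i$ ($i\in T$) be the irreducible components of its boundary, and
for $I\subset T$ put
$D_I^\circ = \bigcap_{i\in I}D_i\setminus\bigcup_{i\notin I}D_i$, so that
$D_\varnothing^\circ=\Aff^n$.
Along $D_i$, let
\begin{itemize}
\item $2a_i\ge 0$ be the largest pole order of a minor of $R$,
\item $b_i\ge 0$ be the largest pole order of a minor of $S$, and
\item $\rho_i$ be the pole order of
  $\dd z = \dd z_1\wedge\dotsb\wedge\dd z_n$.
\end{itemize}
Finally, set $c_i = \rho_i-b_i-1$.

\begin{lemma}
  \label{lem:data}
  Each $a_i$ is a positive integer, and $c_i\le na_i$.
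\end{lemma}
\begin{proof}
  The elementary divisors of the alternating matrix $R$ with respect to the
  discrete valuation ring $\mathcal O_{V,D_i}$ come in equal pairs.
  As in \eqref{eq:index}, $2a_i$ is the sum of the orders of their poles, so
  $a_i\in\ZZ$.

  Some $z_l$ has a pole along $D_i$.
  Otherwise $z$ would map an open set $U$ meeting $D_i$ into
  $\Aff^n\subset V$; this map would agree with the inclusion of $U$ generically,
  hence everywhere, which is absurd.
  As the entries of $R$ span the linear forms, one of them has a pole too, so
  $a_i>0$.

  The square of each entry of $R$ is zero or a $2\times 2$ minor.
  Hence the entries, and with them the $z_l$, have pole order at most $a_i$.
  If $t$ is a local equation of $D_i$, then each $t^{a_i}\dd z_l$ is therefore a
  regular form plus a regular multiple of $\dd t/t$.
  Since $\dd t\wedge\dd t=0$, we obtain $\rho_i\le na_i+1$.
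\end{proof}

\begin{thm}
  \label{thm:local}
  Choose $\fo$-models of the $D_I^\circ$.
  For almost all $K$ and all $s>n$,
  \[
  \zeta_{\G(\fO)}(s) = q^{-n}\sum_{I\subset T}\#D_I^\circ(\FF_q)
  \prod_{i\in I}\frac{q-1}{q^{a_is-c_i}-1}.
  \]
\end{thm}
\begin{proof}
  Cover $V$ by finitely many affine charts, each with \'etale coordinates
  $t=(t_1,\dotsc,t_n)$ such that every $D_i$ which meets the chart is cut out by
  one of the coordinates, denoted $t_i$.
  We may assume that on each chart $f = (f_0:f_1:\dotsb)$ for regular functions
  $f_j$ which generate the unit ideal, and likewise for $g$.
  The minors of $R$ and $S$ are then the $f_j/f_0$ and the $g_j/g_0$,
  respectively.
  None of $f_0$, $g_0$, $\dd z/\dd t$ has a zero or a pole on $\Aff^n$.
  Thus, up to units on the chart,
  \[
  f_0 = \prod_i t_i^{2a_i},\qquad
  g_0 = \prod_i t_i^{b_i},\qquad
  \dd z = \prod_i t_i^{-\rho_i}\,\dd t.
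  \]
  These finitely many data, with all the properties just listed, extend to a
  smooth projective model of $V$ over some $\fo[1/N]$.
  Let $p\nmid N$.

  Up to a null set, $K^n$ is $V(K) = V(\fO)$.
  This set is the disjoint union of the residue discs, that is, the fibres of
  $V(\fO)\to V(\FF_q)$.
  Consider the disc over a point of $D_I^\circ(\FF_q)$, and a chart containing
  that point.
  By Hensel's lemma, $t$ identifies the disc analytically with a coset of
  $\fP^{\times n}$ in $\fO^n$.
  Here $t_i$ ranges over $\fP$ for $i\in I$, while the equations of the other
  boundary components take unit values.
  Moreover, $\max_j\abs{f_j} = \max_j\abs{g_j} = 1$ on the disc, so
  $H(R(z)) = \abs{f_0}^{-1}$ and $H(S(z)) = \abs{g_0}^{-1}$.
  The disc therefore contributes
  \[
  q^{-(n-\#I)}\prod_{i\in I}\int_{\fP}\abs{x}^{a_is+b_i-\rho_i}\,\dd\mu(x)
  = q^{-n}\prod_{i\in I}\frac{q-1}{q^{a_is-c_i}-1}
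  \]
  to the integral in Proposition~\ref{prop:integral}.
  The geometric series converge since $a_is-c_i>0$ by Lemma~\ref{lem:data}.
\end{proof}

\section{Topological representation zeta functions}
\label{s:topological}

\subsection{The limit \texorpdfstring{$q\to 1$}{q -> 1}}
\label{ss:limit}

For $e\in\RR[s]$, let
$X^e = \sum_{j\ge 0}\binom ej(X-1)^j\in\RR(s)\llb X-1\rrb$.
Consider quotients $W=P/Q$, where $P\in\QQ[X^{\pm1},Y^{\pm1}]$ and $Q$ is a
product of factors $1-X^aY^b$ with $(a,b)\in\ZZ^2\setminus\{0\}$.
Since $Q(X,X^{-s})\neq 0$, we may regard $W(X,X^{-s})$ as a Laurent series in
$X-1$ over $\QQ(s)$.
As in \cite[\S 3.1]{Ros16}, the algebra $\MM$ consists of those $W$ for which
this is a power series, and $\red W$ is its constant term.

Let $U$ be a separated $\fo$-scheme of finite type.
We use the following consequence of Grothendieck's trace formula and the
comparison theorems for \'etale cohomology; see \cite[Thms~4.2, 4.13]{Ser12}.
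For almost all places $v$, with residue field of size $q$, there are integers
$\nu_\alpha$ ($\alpha\in\CC^\times$), almost all zero, such that
\begin{equation}
  \label{eq:trace}
  \#U(\FF_{q^m}) = \sum_\alpha\nu_\alpha\alpha^m\quad(m\ge 1),
  \qquad
  \chi(U(\CC)) = \sum_\alpha\nu_\alpha.
\end{equation}

The next lemma goes back to \cite{DL92}; see \cite[Thm~3.3]{Ros16}.
To keep the article self-contained, we prove it by passing to absolute values of
Frobenius eigenvalues, a device familiar from virtual Poincar\'e polynomials.

\begin{lemma}
  \label{lem:unique}
  Let finitely many $U_j$ as above and $W_j\in\MM$ satisfy
  $\sum_j\#U_j(\FF_q)W_j(q,Y) = 0$ for almost all $K$.
  Then $\sum_j\chi(U_j(\CC))\red{W_j} = 0$.
\end{lemma}
\begin{proof}
  Write $W_j=P_j/Q$ with a common denominator as above.
  Fix a place $v$ at which the hypothesis holds and \eqref{eq:trace} holds for
  each $U_j$, and let $q$ be the size of its residue field.
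  Let $N_j = \sum_\alpha\nu_{j,\alpha}[\alpha]$ be the corresponding elements of
  the group algebra $\QQ[\CC^\times]$, and set
  \[
  E = \sum_jN_j\,P_j([q],Y)\in\QQ[\CC^\times][Y^{\pm 1}].
  \]
  The hypothesis for the unramified extension of $k_v$ of degree $m$ shows that
  the homomorphism $[\alpha]\mapsto\alpha^m$ kills $E$.
  The sequences $(\alpha^m)_{m\ge 1}$ are linearly independent, so $E=0$.
  Now apply the homomorphism to $\RR(s)\llb X-1\rrb$ given by
  $[\alpha]\mapsto X^{\log_q\abs\alpha}$ and $Y\mapsto X^{-s}$, where
  $\abs\alpha$ is the complex modulus.
  After dividing by $Q(X,X^{-s})$, we get
  \[
  \sum_j\Bigl(\sum_\alpha\nu_{j,\alpha}X^{\log_q\abs\alpha}\Bigr)
  W_j(X,X^{-s}) = 0.
  \]
  The claim follows by taking constant terms.
\end{proof}

\subsection{Existence and an explicit formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of \eqref{eq:top}]
  Theorem~\ref{thm:local} is a formula of the shape \eqref{eq:admissible}, with
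  the schemes $D_I^\circ$ and the functions
  \[
  W_I = X^{-n}\prod_{i\in I}\frac{(X-1)X^{c_i}Y^{a_i}}{1-X^{c_i}Y^{a_i}}.
  \]
  We have $1-X^{c_i-a_is} = (a_is-c_i)(X-1)+\dotsb$ with $a_i\neq 0$.
  Hence $W_I\in\MM$ and $\red{W_I} = \prod_{i\in I}(a_is-c_i)^{-1}$.
  This formula does not involve $\G$.
  Applying Lemma~\ref{lem:unique} to its difference with any other formula
  \eqref{eq:admissible}, for any $\fo$-form of $\GG$, we find that
  $\sum_j\chi(U_j(\CC))\red{W_j}$ is always the right-hand side of
  \eqref{eq:top}.
\end{proof}

\section{Fundamental properties}
\label{s:properties}

\subsection*{The value at infinity and the poles}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(iii)]
  In \eqref{eq:top}, the term with $I=\varnothing$ is $\chi(\CC^n)=1$.
  Every other term tends to $0$ as $s\to\infty$, because each $a_i$ is positive.
  The poles are among the rational numbers $c_i/a_i$, and these are at most $n$
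  by Lemma~\ref{lem:data}.
\end{proof}

\begin{rem}
  Lemma~\ref{lem:data} and the evaluation of the integral in
  Theorem~\ref{thm:local} only use that $R$ is an alternating matrix whose
  entries span the linear forms.
  They therefore apply to a perfect Lie algebra of dimension $d$, with $n=d$ and
  with $S$ omitted.
  In that case, the Poincar\'e series of \cite[\S 3]{AKOV13} for the zeta
  function of the first congruence subgroup is, by \eqref{eq:index}, equal to
  $q^d\int_{K^d}H(R(z))^{-(s+2)/2}\,\dd\mu(z)$.
  So the topological zeta function again tends to $1$ at infinity, and its poles
  are rational and at most $d-2$, as noted in \cite[Rem.~4.9]{Ros16}.
\end{rem}

\subsection*{Products}

We shall need the following in \S\ref{s:questions}.

\begin{prop}[{\cite[Cor.~4.2]{Ros16}}]
  \label{prop:product}
  $\zeta_{\GG\times\HH,\topo}(s) = \zeta_{\GG,\topo}(s)\,\zeta_{\HH,\topo}(s)$
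  for unipotent $k$-groups $\GG$ and $\HH$.
\end{prop}
\begin{proof}
  Up to permuting rows and columns, the matrices $R$ and $S$ of a product are
  block diagonal.
  The function $H$ is multiplicative on blocks, so the local zeta functions
  multiply by Proposition~\ref{prop:integral}.
  Now multiply out two formulae \eqref{eq:admissible}, noting that $\chi$ and
  $\red{\,\cdot\,}$ are multiplicative.
\end{proof}

\section{Examples from plane curves}
\label{s:examples}

Nilpotent groups built from determinantal representations of plane curves were
studied by du~Sautoy~\cite{dS01} and Voll~\cite{Vol04}, and Snocken~\cite{Sno}
computed the local representation zeta functions of du~Sautoy's example.
For such groups, a single blow-up can yield an adapted compactification.

For $m\ge 2$, let $M(z_1,z_2,z_3)$ be the $m\times m$ matrix with entries
$M_{j,j} = z_1+jz_2$ and $M_{j,j+1} = z_3$ for $1\le j\le m$, where the column
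index is read modulo $m$, and with zeros elsewhere.
Then
\[
\det M = \prod_{j=1}^m(z_1+jz_2)-(-z_3)^m
\]
defines a smooth curve $C\subset\PP^2$ of degree $m$.
Let $\GG^{(m)}$ be the unipotent $\QQ$-group whose Lie algebra has basis
$e_1,e_2,e_3,x_1,\dotsc,x_m,y_1,\dotsc,y_m$ and brackets
$[x_i,y_j] = M_{i,j}(e_1,e_2,e_3)$, all other brackets of basis elements being
zero or determined by antisymmetry.

\begin{prop}
  \label{prop:curves}
  $\displaystyle\zeta_{\GG^{(m)},\topo}(s) =
  \frac{m(m-1)\,s(s-1)}{(ms-3)((m-1)s-2)}$.
\end{prop}
\begin{proof}
  Here $n=3$ and $S=0$. Up to sign, the non-zero minors of $R$ are the products
  of two non-zero minors of $M$.
  Regard $C$ as a curve in the plane at infinity $z_0=0$ of $\PP^3$.
  The minors of $M$ of size $m-1$ have no common zero in this plane, since it
  would be a singular point of $C$.
  Hence the minors of $M$, homogenised to degree $m$, generate the ideal sheaf
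  $(z_0,\det M)$ of $C$.
  Those of $R$, homogenised to degree $2m$, generate its square.
  The blow-up of $\PP^3$ along $C$ is therefore adapted.

  Its boundary consists of the strict transform $D_1\cong\PP^2$ of the plane and
  the exceptional divisor $D_2$.
  The latter is a $\PP^1$-bundle over $C$, and $D_1\cap D_2\cong C$.
  Along $D_1$ and $D_2$, the coordinate $z_0$ vanishes to order $1$, while the
  ideal of $C$ vanishes to orders $0$ and~$1$, respectively.
  Thus $(a_1,a_2) = (m,m-1)$.
  The form $\dd z$ has a pole of order $4$ along the plane and $C$ has
  codimension $2$, so $(\rho_1,\rho_2) = (4,3)$ and $(c_1,c_2) = (3,2)$.
  With $\varepsilon = \chi(C(\CC)) = m(3-m)$, formula \eqref{eq:top} becomes
  \[
  1+\frac{3-\varepsilon}{ms-3}+\frac{\varepsilon}{(m-1)s-2}
  +\frac{\varepsilon}{(ms-3)((m-1)s-2)},
  \]
  which simplifies to the stated function.
\end{proof}

For $m=2$, this agrees with the formula for the group $H_2$ in
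\cite[Thm~B]{SV14}.
For $m=3$, we get $s/(s-1)$, as for du~Sautoy's group in
\cite[Ex.~3.6]{Ros16}.

\section{Open questions}
\label{s:questions}

Rossmann introduced the invariant
$\omega(\GG) = \lim_{s\to\infty}s\,(\zeta_{\GG,\topo}(s)-1)$.
By \eqref{eq:top}, it has the geometric description
\[
\omega(\GG) = \sum_{i\in T}\frac{\chi(D_{\{i\}}^\circ(\CC))}{a_i}.
\]
For non-abelian $\GG$, he asked whether $\zeta_{\GG,\topo}(s)-1$ must have
degree $-1$, and whether $\omega(\GG)$ must be positive
\cite[Questions~7.1--7.2]{Ros16}.
Neither is the case.

\begin{cor}
  The $15$-dimensional group $\GG^{(6)}$ has $\omega(\GG^{(6)}) = -\frac 1{10}$.
  For the $28$-dimensional group $\GG = \GG^{(5)}\times\GG^{(6)}$, the function
  $\zeta_{\GG,\topo}(s)-1$ has degree $-2$.
\end{cor}
\begin{proof}
  Proposition~\ref{prop:curves} gives
  $\omega(\GG^{(m)}) = \frac 3m+\frac 2{m-1}-1$.
  Put $w=s^2-s$. By Propositions~\ref{prop:product} and~\ref{prop:curves},
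  \[
  \zeta_{\GG,\topo}(s) =
  \frac{s^2(s-1)^2}{(s-\frac12)^2(s-\frac25)(s-\frac35)}
  = \frac{w^2}{(w+\frac14)(w+\frac6{25})}.
  \]
  Hence $\zeta_{\GG,\topo}(s)-1$ has degree $-1$ in $w$.
\end{proof}

We do not address the remaining questions of \cite[\S 7]{Ros16}.
Among them is whether $\zeta_{\GG,\topo}(0)=0$ for every non-abelian $\GG$, as
is the case for the groups considered above.

\end{document}
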